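# Subanalytic cut loci for the Hamilton–Jacobi equation of the $N$-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti, Polimeni and Terracini proved that the renormalized value functions of the Newtonian $N$-body problem are viscosity solutions with countably rectifiable singular sets. We prove that these functions are subanalytic, even across simple binary collisions, and real analytic off the cut locus. The cut locus has locally finite measure in codimension one. Conjugate points of multiplicity $k$ have codimension at least $k+1$. The regular set is diffeomorphic to Euclidean space, which gives a sharp lower bound for the singular set near every collision. The results hold in the hyperbolic, parabolic and hyperbolic-parabolic regimes without nondegeneracy assumptions. They also hold for a class of non-minimal central configurations.

## 1. Introduction

### 1.1. Setting

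Let $N,d\ge2$ and $n=d(N-1)$. Give $X=\{x\in(\mathbb R^d)^N:\sum m_ix_i=0\}$ the inner product $\langle x,y\rangle=\sum m_i\,x_i\cdot y_i$. Norms $\|\cdot\|$, gradients, Hessians, balls and Hausdorff measures refer to this product. Put
$$\Delta_{ij}=\{x_i=x_j\},\qquad \Delta=\bigcup_{i<j}\Delta_{ij},\qquad \Omega=X\setminus\Delta,\qquad U(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|}.$$
Let $\widehat\Omega\supset\Omega$ be the open set of configurations with at most one colliding pair.

For $a\in X$ write $U=U_a+W$, where $U_a$ contains the terms with $a_i=a_j$. A *profile* is a pair $(a,c)\in X^2$ with $U_a(c)<\infty$ and $\nabla U_a(c)=-\frac29c$. Thus $c$ is a suitably scaled central configuration on each cluster of bodies with equal $a_i$. The profile is hyperbolic if $a\in\Omega$ (then $c=0$), parabolic if $a=0$, and hyperbolic-parabolic otherwise. It is *minimal* if $c$ minimizes $U_a$ on the sphere of radius $\|c\|$. Set
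$$r(t)=at+ct^{2/3},\qquad h=\tfrac12\|a\|^2,\qquad A=\nabla^2U_a(c).$$
Then $\ddot r=\nabla U_a(r)$.

Let $E$ be the Hilbert space of $w\in H^1_{\rm loc}([1,\infty),X)$ with $\|w\|_E^2=\|w(1)\|^2+\int_1^\infty\|\dot w\|^2<\infty$. Let $\mathcal D=\{w\in E:w(1)=0\}$. For $\gamma=r+w$ in $\mathcal P:=r+E$, define
$$R(t,z)=U(r(t)+z)-U_a(r(t))-W(at)-\langle\ddot r(t),z\rangle,$$
$$J(\gamma)=\int_1^\infty\Big(\tfrac12\|\dot w\|^2+R(t,w)\Big)dt-\langle\dot r(1),w(1)\rangle,\qquad v(x)=\inf_{\gamma\in\mathcal P,\ \gamma(1)=x}J(\gamma).$$
Up to an additive constant, $J(\gamma)$ is the quantity $\mathcal A_x(\varphi)-\langle a,x\rangle$ of [BPT1], with $\varphi=w-w(1)$. This follows from $\int_1^\infty\ddot r=a-\dot r(1)$. So $v$ is their renormalized value function.

A *minimizer* is a path $\gamma\in\mathcal P$ with $J(\gamma)=v(\gamma(1))$. If $\gamma(1)\in\Omega$, its *nullity* $\nu(\gamma)$ is the dimension of the kernel of the second variation of $J$ on $\mathcal D$. Define:

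- $\Sigma$, the set of $x\in\Omega$ from which more than one minimizer starts;
- $\Gamma_k$ for $k\ge1$, the set of $x\in\Omega$ from which some minimizer with $\nu\ge k$ starts;
- the *cut locus* $\mathrm{Cut}=\Sigma\cup\Gamma_1$ and the *regular set* $G=\Omega\setminus\mathrm{Cut}$.

The conjugate set $\Gamma$ of [BPT1] is contained in $\Gamma_1$.

Finally, let $L(x,\dot x)=\frac12\|\dot x\|^2+U(x)$ and $\mathcal L_h(\sigma)=\int(L+h)\,dt$. Let $\phi_h(x,y)$ be the infimum of $\mathcal L_h$ over arcs from $x$ to $y$ of any duration. A *geodesic ray* is a path on a half-line all of whose compact subarcs realize $\phi_h$.

### 1.2. Previous results

For minimal profiles, minimizing motions from any initial configuration were constructed in [MV1, MV2, PS, PT], and for other homogeneous potentials in [BPT2, Wu]. The strongest result on the singular set that I know is the following.

**Theorem** (Berti–Polimeni–Terracini [BPT1]). *For a minimal profile, $v$ is a viscosity solution of*
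$$\tfrac12\|\nabla v\|^2-U=h\quad\text{in }\Omega.\tag{HJ}$$
*The set $\Sigma\cup\Gamma$ is countably $\mathcal H^{n-1}$-rectifiable, and $\dim_{\mathcal H}(\Gamma\setminus\Sigma)\le n-2$.*

Uniqueness of geodesic rays in a cone at infinity, and from almost every configuration, is due to Maderna–Venturelli [MV3] for hyperbolic profiles and to Yang–Zhang [YZ] for minimal parabolic ones.

The existence of geodesic rays with non-minimal profiles is left open in [BPT1, §1]. For the planar three-body problem, Moeckel–Montgomery–Sánchez Morgado [MMS] excluded the spiralling Euler configurations, those for which $A$ has an eigenvalue below $-\frac14$. Their theorem does not decide the other Euler configurations.

### 1.3. New results

We replace minimality by the following condition: there is $\kappa_0<\frac14$ such that
$$U_a(c+z)\ge U_a(c)+\langle\nabla U_a(c),z\rangle-\tfrac{\kappa_0}2\|z\|^2\qquad\text{for all }z\in X.\tag{$*$}$$

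**Theorem 1.** *Let $(a,c)$ be a profile satisfying $(*)$, for example any minimal profile.*

*(i) The function $v$ is finite and continuous on $X$ and is a viscosity solution of (HJ). A minimizer starts from every $x\in X$. Every minimizer is a geodesic ray with $\gamma(t)=at+ct^{2/3}+o(t^{1/2})$, and $v$ is its Busemann function up to a constant.*

*(ii) The function $v$ and the sets $\Sigma$, $\mathrm{Cut}$, $\Gamma_k$ are subanalytic in $\widehat\Omega$. In particular, each of these sets is a union of analytic submanifolds that is locally finite in $\widehat\Omega$. Moreover $\mathrm{Cut}=\overline\Sigma\cap\Omega$, and $v$ is real analytic on $G$.*

*(iii) For every compact $\mathcal K\subset\widehat\Omega$ and $1\le k\le n-1$,*
$$\mathcal H^{n-1}(\mathrm{Cut}\cap\mathcal K)<\infty,\qquad \mathcal H^{n-1-k}(\Gamma_k\cap\mathcal K)<\infty.$$
*For $k\ge n$ the set $\Gamma_k$ is empty.*

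*(iv) The set $G$ is diffeomorphic to $\mathbb R^n$. Let $n'=n-d+1$, and let $\omega_{n'}$ be the volume of the unit ball of $\mathbb R^{n'}$. For every $x_0\in\Delta$ and $\varrho>0$,*
$$\mathcal H^{n'}\big(\Sigma\cap B(x_0,\varrho)\big)\ge\tfrac12\,\omega_{n'}\varrho^{n'}.$$
*In particular $\Delta\subset\overline\Sigma$, and for $d=2$ the dimension of $\Sigma$ is exactly $n-1$.*

*(v) These bounds are sharp. For $N=2$ equality holds in (iv), and for $N=2$, $d=k+2$ we have $\dim\Gamma_k=n-1-k$.*

For minimal profiles, (i) is essentially known. Parts (ii) and (iii) replace countable rectifiability by a locally finite analytic stratification and locally finite measure, up to binary collisions. They also control the whole conjugate set and every multiplicity. Part (iv) has no counterpart in [BPT1].

The next theorem shows how far $(*)$ goes beyond minimality. Let $\mu$ be the least eigenvalue of $A$.

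**Theorem 2.** *(a) Every minimal profile satisfies $(*)$.*

*(b) If each cluster of $c$ lies in a hyperplane of $\mathbb R^d$, then $(*)$ holds if and only if $\mu>-\frac14$.*

*(c) For any profile with $\mu<-\frac14$, we have $v\equiv-\infty$.*

*(d) For $N=3$, condition $(*)$ is equivalent to $\mu>-\frac14$. The Euler configuration with masses $(1,M,1)$ in this order is not minimal, and it satisfies $(*)$ exactly when $M>55/4$.*

So there are parabolic geodesic rays with non-minimal limit shape, starting from every configuration. Taking this Euler triple as one cluster and the other bodies as singletons gives hyperbolic-parabolic examples for every $N\ge4$. This answers the question in [BPT1]. We do not treat the borderline case $\mu=-\frac14$, or subanalyticity at multiple collisions.

### 1.4. Sources of the method

The renormalization and the use of Hardy's inequality come from [PT]. Proving subanalyticity by finite-dimensional reduction goes back to Buchner [Buc] and Tamm [Ta]; see also Trélat [Tr]. For smooth problems with a target at finite distance, finite measure of the cut locus is due to Itoh–Tanaka [IT] and Li–Nirenberg [LN]. In that setting the bound $n-1-k$ was conjectured by Angulo Ardoy and Guijarro [AG]. These works do not apply directly here, since the target is at infinity and the potential is singular.

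## 2. The renormalized action

We use two published facts.

- **Marchal's theorem** [Mar, FT]. An arc minimizing $\int L$ with fixed ends and duration has no collision at interior times. Hence it solves $\ddot x=\nabla U(x)$ there.
- **The action estimate** [Ma, MV2]. We have $\phi_h(x,y)\le C(\|x-y\|^{1/2}+\|x-y\|)$ on $X\times X$.

For $w\in E$ and $t\ge T\ge1$, the Cauchy–Schwarz and Hardy inequalities give
$$\|w(t)\|\le\|w(T)\|+\sqrt t\,\|\dot w\|_{L^2(T,\infty)},\qquad \|w/t\|_{L^2(T,\infty)}\le\frac{\|w(T)\|}{\sqrt T}+2\|\dot w\|_{L^2(T,\infty)}.\tag{1}$$
Functions vanishing for large $t$ are dense in $E$, also when $w(1)$ is prescribed. In particular $w(t)=o(\sqrt t)$.

By homogeneity,
$$U_a(r+z)=t^{-2/3}U_a(c+t^{-2/3}z),\qquad W(r+z)=t^{-1}W(a+t^{-1/3}c+t^{-1}z).$$
The functions $U_a$ and $W$ extend holomorphically near $c$ and $a$ respectively. So there are $\epsilon_0,T_0>0$ such that, for $t\ge T_0$ and complex $z$ with $\|z\|\le\epsilon_0t^{2/3}$, the function $R(t,\cdot)$ is holomorphic and
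$$R(t,z)=\frac{\langle Az,z\rangle}{2t^2}+O\big(\|z\|^3t^{-8/3}+t^{-4/3}\big),\tag{2}$$
$$\nabla^2U(r(t)+z)=t^{-2}\big(A+O(\|z\|t^{-2/3}+t^{-1})\big).\tag{3}$$
By (1) and (2), $J:\mathcal P\to(-\infty,\infty]$ is well defined for every profile.

From now until the end of Section 6, assume $(*)$ and fix $\kappa$ with $\max(\kappa_0,0)<\kappa<\frac14$. Condition $(*)$ gives $A\ge-\kappa_0$ and
$$U_a(r+z)-U_a(r)-\langle\ddot r,z\rangle\ge-\frac{\kappa_0\|z\|^2}{2t^2}.$$
The inequality $|p+u|^{-1}\ge|p|^{-1}-|u||p|^{-2}$ gives $W(r+z)-W(at)\ge-Ct^{-4/3}-C\|z\|t^{-2}$. Therefore
$$R(t,z)\ge-\frac{\kappa\|z\|^2}{2t^2}-Ct^{-4/3}\qquad(t\ge1,\ z\in X).\tag{4}$$

**Lemma 3.** *Let $\gamma\in H^1_{\rm loc}([1,\infty),X)$, $s>0$ and $\tilde\gamma=\gamma(\cdot+s)$. Then $\gamma\in\mathcal P$ if and only if $\tilde\gamma\in\mathcal P$. In that case*
$$J(\gamma)=\mathcal L_h(\gamma|_{[1,1+s]})+J(\tilde\gamma).$$

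*Proof.* The first claim holds because $\dot r(t+s)-\dot r(t)=O(t^{-4/3})$. Integration by parts gives
$$J(\gamma)=\lim_{T\to\infty}\Big[\int_1^TL(\gamma,\dot\gamma)\,dt-\langle\dot r(T),\gamma(T)\rangle+g(T)\Big],$$
where
$$g(T)=\langle\dot r(T),r(T)\rangle-\int_1^T\big(\tfrac12\|\dot r\|^2+U_a(r)+W(at)\big)dt.$$
Use this at time $T+s$ for $\gamma$ and at time $T$ for $\tilde\gamma$. Since $g'(T)\to h$ and $\langle\dot r(T+s)-\dot r(T),\tilde\gamma(T)\rangle=O(T^{-1/3})$, the formula follows. ∎

**Lemma 4.** *The function $v$ is finite and continuous, and $v(x)\le\phi_h(x,y)+v(y)$. A minimizer starts from every point. The minimizers starting in a compact subset of $X$ form a compact subset of $\mathcal P$.*

*Proof.* Write $J(r+w)=\frac12Q(w)+J_1(w)-\langle\dot r(1),w(1)\rangle$, where
$$Q(w)=\int_1^\infty\Big(\|\dot w\|^2-\frac{\kappa\|w\|^2}{t^2}\Big)dt,\qquad J_1(w)=\int_1^\infty\Big(R(t,w)+\frac{\kappa\|w\|^2}{2t^2}\Big)dt.$$
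By (1), $Q$ is continuous on $E$, and $Q\ge(1-4\kappa)\|\cdot\|_E^2$ on $\mathcal D$. By (4), $J_1$ is bounded below. So when $w(1)$ ranges over a bounded set, $J$ is bounded below and has bounded sublevel sets.

Joining $x$ to $r(T)$ with $T$ large and then following $r$ shows that $v(x)<\infty$. Lemma 3 gives $v(x)\le\phi_h(x,y)+v(y)$. The action estimate then gives continuity.

Suppose $\gamma_j=r+w_j$ satisfies $\gamma_j(1)\to x$ and $J(\gamma_j)\to v(x)$. Along a subsequence, $w_j\to w$ weakly and pointwise. By (4) and Fatou's lemma, $J_1(w)\le\liminf J_1(w_j)$. Since $w_j(1)\to w(1)$,
$$Q(w_j)=Q(w)+Q(w_j-w)+o(1)\ge Q(w)+(1-4\kappa)\|w_j-w\|_E^2+o(1).$$
Hence
$$v(x)\ge J(r+w)+\tfrac{1-4\kappa}2\limsup\|w_j-w\|_E^2.$$
But $J(r+w)\ge v(x)$. So $r+w$ is a minimizer and the convergence is strong. This proves both existence and compactness. ∎

By Lemmas 3 and 4, tails of minimizers are minimizers, and every minimizer satisfies
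$$\mathcal L_h(\gamma|_{[s,t]})=v(\gamma(s))-v(\gamma(t))\le\phi_h(\gamma(s),\gamma(t)).$$
So minimizers are geodesic rays. By Marchal's theorem they are collision-free solutions for $t>1$. Their energy is $h$, because $U(\gamma(t))\to0$ and $\dot\gamma(t)\to a$ along a sequence of times.

**Lemma 5.** *Near any collision-free $\gamma\in\mathcal P$, the functional $J$ is real analytic. Its second variation is*
$$I_\gamma(u,u')=\int_1^\infty\big(\langle\dot u,\dot u'\rangle+\langle\nabla^2U(\gamma)u,u'\rangle\big)dt.$$
*On $\mathcal D$, this form is the sum of a coercive form and a compact one.*

*Proof.* Let $\gamma=r+w$. Let $u$ range over a small ball in the complexification of $E$, and put $z=w(t)+u(t)$. Then $\|z\|\le C\sqrt t$. The function
$$R(t,z)-\frac{\langle Az,z\rangle}{2t^2}$$
is holomorphic in $u$ and bounded by $Ct^{-7/6}$. For large $t$ this follows from (2). For bounded $t$ it holds because $\gamma$ stays in a compact subset of $\Omega$.

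Its integral is therefore bounded and holomorphic in $u$, and Cauchy's estimates justify differentiating under the integral. The remaining part of $J$ is a continuous polynomial of degree two. This proves analyticity and the formula.

The form $\int(\|\dot u\|^2+t^{-2}\langle Au,u\rangle)$ is coercive on $\mathcal D$ by (1). By (3), $\nabla^2U(\gamma)-t^{-2}A=O(t^{-13/6})$. The embedding $\mathcal D\subset L^2(t^{-13/6}dt)$ is compact, by (1) and dominated convergence. ∎

Let $\gamma$ be a minimizer starting in $\Omega$. Let $\psi\in E$ be a *Jacobi field*, that is, $\ddot\psi=\nabla^2U(\gamma)\psi$. Then for all $u\in E$,
$$DJ(\gamma)u=-\langle\dot\gamma(1),u(1)\rangle,\qquad I_\gamma(\psi,u)=-\langle\dot\psi(1),u(1)\rangle.\tag{5}$$
For $u$ vanishing at large times this is integration by parts, and the general case follows by density. Thus the kernel $K_\gamma$ of $I_\gamma|_{\mathcal D}$ is the space of Jacobi fields in $\mathcal D$. The map $\psi\mapsto\dot\psi(1)$ is injective on $K_\gamma$.

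**Proof of Theorem 1(i).** It remains to prove the viscosity and Busemann properties. Let $x\in\Omega$, and let $\sigma$ be a minimizer from $x$.

Suppose $p$ is a supergradient of $v$ at $x$. Apply Lemma 4 along the segment $s\mapsto x-sp$ and let $s\downarrow0$. This gives $\|p\|^2\le\frac12\|p\|^2+U(x)+h$.

Suppose $p$ is a subgradient. The smooth function $y\mapsto J(\sigma+y-x)$ touches $v$ from above at $x$, so $p=-\dot\sigma(1)$ by (5). Hence $\frac12\|p\|^2-U(x)=h$.

Now let $\gamma$ be any minimizer. Choose $u_j\to\sigma-\gamma$ in $E$, vanishing for large $t$, with $u_j(1)=x-\gamma(1)$. For fixed $j$ and large $T$, Lemmas 3 and 4 give
$$v(x)\le\phi_h(x,\gamma(T))+v(\gamma(T))\le J(\gamma+u_j).$$
By Lemma 5, $J(\gamma+u_j)\to J(\sigma)=v(x)$. Hence
$$\phi_h(x,\gamma(T))-\phi_h(\gamma(1),\gamma(T))\longrightarrow v(x)-v(\gamma(1)).$$
By equicontinuity this extends to all $x\in X$. ∎

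## 3. Finite-dimensional reduction

"Definable" means definable in the o-minimal structure $\mathbb R_{\rm an}$, that is, globally subanalytic. A set, or a continuous function, is subanalytic in an open set exactly when it is definable on a small ball around each point of that open set. We use the following standard facts [BM, DM, YC].

- Semialgebraic sets are definable. So is the restriction to a compact definable set of a map analytic near it. First-order constructions preserve definability.
- A definable surjection has a definable section. A definable map is $C^1$ on each piece of a finite partition of its domain into $C^1$ manifolds.
- For nonempty definable $Z$, we have $\dim Z=\dim_{\mathcal H}Z$ and $\dim(\overline Z\setminus Z)<\dim Z$. If $Z$ is bounded and $\dim Z\le j$, then $\mathcal H^j(Z)<\infty$.
- Subanalytic sets have locally finite analytic stratifications.

**Charts.** Let $\gamma_0$ be a minimizer from $x_0\in\Omega$. Put $K=K_{\gamma_0}$ and write $\mathcal D=K\oplus K^\perp$. Every path in $\mathcal P$ has a unique expression
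$$\gamma_0+(x-x_0)+\xi+\eta,\qquad x\in X,\ \xi\in K,\ \eta\in K^\perp.$$
By Lemma 5, $I_{\gamma_0}$ induces an isomorphism of $K^\perp$. By the analytic implicit function theorem, the solutions of $DJ(\gamma)|_{K^\perp}=0$ near $\gamma_0$ form an analytic family
$$\Psi(x,\xi)=\gamma_0+(x-x_0)+\xi+\eta(x,\xi).$$
This family contains all minimizers near $\gamma_0$. We shrink it so that $I_\Psi$ stays nondegenerate on $K^\perp$.

The analytic function $f=J\circ\Psi$ satisfies
$$f_\xi(x,\xi)\psi=DJ(\Psi(x,\xi))\psi\qquad(\psi\in K).\tag{6}$$
We have $f(x,\xi)\ge v(x)$, with equality exactly when $\gamma=\Psi(x,\xi)$ is a minimizer. In that case
$$f_\xi=0,\qquad\nabla_xf=-\dot\gamma(1),\qquad\dim\ker f_{\xi\xi}=\nu(\gamma).\tag{7}$$
The first two identities follow from (5). For the third, the elements of $\mathcal D$ that are $I_\gamma$-orthogonal to $K^\perp$ are exactly the vectors $\Psi_\xi\psi$ with $\psi\in K$. By (6), such a vector is also $I_\gamma$-orthogonal to $K$ exactly when $f_{\xi\xi}\psi=0$.

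**Lemma 6.** *On $\Omega$, the function $v$ is subanalytic and locally Lipschitz. It is differentiable at $x$ if and only if $x\notin\Sigma$. In that case $\nabla v(x)=-\dot\gamma_x(1)$, where $\gamma_x$ is the minimizer from $x$.*

*Proof.* Fix $x_0\in\Omega$. By Lemma 4, finitely many charts $\Psi_j$ cover the minimizers from $x_0$. We take each chart analytic on a neighbourhood of a product of closed balls. By Lemma 4 again, these charts cover all minimizers starting in a small closed ball $B$ about $x_0$. Thus
$$v(x)=\min_j\ \min_{\|\xi\|\le\delta_j}f_j(x,\xi)\qquad(x\in B).\tag{8}$$
So $v|_B$ is definable and Lipschitz.

At interior points of $B$, the formula for the directional derivative of a minimum, together with (7), gives
$$v(x+e)=v(x)+\min_\gamma\langle-\dot\gamma(1),e\rangle+o(\|e\|).$$
Here $\gamma$ ranges over the minimizers from $x$. Distinct minimizers have distinct initial velocities, so the remaining claims follow. ∎

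**Lemma 7.** *For $x\in\Omega$ the following are equivalent:*

*(a) $x\in G$;*

*(b) $v$ is analytic near $x$;*

*(c) $x\notin\overline\Sigma$;*

*(d) $x=\gamma(t)$ for some minimizer $\gamma$ and some $t>1$.*

*The map $x\mapsto\gamma_x$ is analytic on $G$. Moreover, let $S\subset\Omega$ be a $C^1$ submanifold such that $v|_S$ is $C^1$ and its tangential gradient satisfies $\frac12\|\nabla_Sv\|^2=U+h$. Then $S\subset G$.*

*Proof.* We first show that each point $x$ of such an $S$ satisfies (d). By Peano's theorem, there is an arc $\sigma$ in $S$ ending at $x$ with $\dot\sigma=-\nabla_Sv(\sigma)$. Along it,
$$-\frac d{dt}v(\sigma)=\|\dot\sigma\|^2=L+h.$$
By Lemma 3, $\sigma$ followed by a minimizer from $x$ is a minimizer.

(a)⇒(b). In (8) a single chart with $K=0$ suffices. So $v=f$ and $\gamma_y=\Psi(y)$ are analytic near $x$.

(b)⇒(c). This follows from Lemma 6.

(c)⇒(d). For $y$ near $x$, the minimizer $\gamma_y$ is unique, and it is continuous in $y$ by Lemma 4. By (5) and Lemma 6, $v$ is a $C^1$ solution of (HJ) near $x$. Apply the first paragraph with $S$ open.

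(d)⇒(a). Let $x=\gamma(1+s)$ with $s>0$. Passing to a tail, we may assume $\gamma(1)\in\Omega$. Let $\tilde\gamma$ be any minimizer from $x$. Then $\gamma|_{[1,1+s]}$ followed by $\tilde\gamma$ is a minimizer, so it solves Newton's equation. Hence $\tilde\gamma=\gamma(\cdot+s)$, and $x\notin\Sigma$.

Let $\psi\in K_{\tilde\gamma}$. Put $u=0$ on $[1,1+s]$ and $u(t)=\psi(t-s)$ afterwards. Then $I_\gamma(u,u)=0$. Since $I_\gamma\ge0$ on $\mathcal D$, we get $u\in K_\gamma$. A Jacobi field vanishing on an interval is zero, so $\psi=0$. ∎

In particular $\mathrm{Cut}=\overline\Sigma\cap\Omega$. By Lemma 6 and Rademacher's theorem, $\Sigma$ is subanalytic in $\Omega$ and Lebesgue null. Hence
$$\dim\mathrm{Cut}\le n-1.\tag{9}$$

## 4. Conjugate points

**Proposition 8.** *The set $\Gamma_k$ is subanalytic in $\Omega$. It is empty for $k\ge n$, and $\dim\Gamma_k\le n-1-k$ for $k<n$.*

*Proof.* For a minimizer $\gamma$ starting in $\Omega$, put $\Lambda_\gamma=\{\dot\psi(1):\psi\in K_\gamma\}$. This space has dimension $\nu(\gamma)$. By (5),
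$$u\in E,\quad I_\gamma(u,\cdot)|_{\mathcal D}=0\quad\Longrightarrow\quad u(1)\perp\Lambda_\gamma.\tag{10}$$
Since $\ddot\gamma=O(t^{-4/3})$, the Jacobi field $u=\dot\gamma$ belongs to $E$. By (5) it satisfies the hypothesis of (10). So $\dot\gamma(1)\perp\Lambda_\gamma$. As $\frac12\|\dot\gamma(1)\|^2=U+h>0$, we get $\nu(\gamma)\le n-1$.

With the notation of (8), $\Gamma_k\cap B$ is the union of the projections of the definable sets
$$\{(x,\xi):x\in B,\ \|\xi\|\le\delta_j,\ f_j(x,\xi)=v(x),\ \dim\ker(f_j)_{\xi\xi}\ge k\}.$$
So it is definable.

Suppose its dimension is at least $n-k$. Then there are a $C^1$ manifold $S\subset\Gamma_k$ with $\dim S\ge n-k$, a chart, and a $C^1$ map $\xi$ on $S$ with the following property: for each $x\in S$, the path $\gamma^x=\Psi(x,\xi(x))$ is a minimizer of nullity at least $k$.

Differentiate $DJ(\gamma^x)|_{\mathcal D}=0$ along $e\in T_xS$. The derivative $u$ of $\gamma^x$ has $u(1)=e$ and satisfies the hypothesis of (10). Thus $T_xS\subset\Lambda_{\gamma^x}^\perp$. Comparing dimensions gives equality, so $\dot\gamma^x(1)\in T_xS$.

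By (7), the function $v|_S=f(x,\xi(x))$ is $C^1$ and $\nabla_Sv=-\dot\gamma^x(1)$. Hence $\frac12\|\nabla_Sv\|^2=U+h$. Lemma 7 gives $S\subset G$, contradicting $S\subset\Gamma_k$. ∎

To reach collisions, we describe $\Gamma_k$ in terms of $v$ alone. For $y\in G$, let $\lambda_1(y)\le\dots\le\lambda_n(y)$ be the eigenvalues of $\nabla^2v(y)$.

**Lemma 9.** *For $1\le k\le n$,*
$$\Gamma_k=\Big\{x\in\Omega:\liminf_{G\ni y\to x}\lambda_k(y)=-\infty\Big\}.$$

*Proof.* Suppose $y_j\in G$ and $\gamma_{y_j}\to\gamma_0$, where $\gamma_0$ is a minimizer from $x\in\Omega$. We claim that exactly $\nu(\gamma_0)$ eigenvalues of $\nabla^2v(y_j)$ tend to $-\infty$, while the others stay bounded.

Use the chart at $\gamma_0$. By (5) and (6), at the point $(x,0)$ we have
$$f_{\xi\xi}=0,\qquad f_{x\xi}[e,\psi]=-\langle\dot\psi(1),e\rangle.$$
So $f_{\xi x}$ has full rank $\nu(\gamma_0)$ at and near this point.

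For large $j$ and $y$ near $y_j$, we have $\gamma_y=\Psi(y,\xi(y))$ with $\xi$ analytic. Differentiating $f_\xi(y,\xi(y))=0$ gives $f_{\xi x}+f_{\xi\xi}D\xi=0$. So $f_{\xi\xi}$ is invertible at $(y_j,\xi(y_j))$. It is positive definite there, since $\xi(y_j)$ minimizes $f(y_j,\cdot)$. Therefore
$$\nabla^2v(y_j)=f_{xx}-f_{x\xi}f_{\xi\xi}^{-1}f_{\xi x}.$$
The first term is bounded. The subtracted term is positive semidefinite of rank $\nu(\gamma_0)$. Its nonzero eigenvalues tend to $\infty$, because $f_{\xi\xi}\to0$ and $f_{\xi x}$ has a limit of full rank. The min–max principle gives the claim.

By Lemma 4, every sequence $y_j\to x$ in $G$ has a subsequence to which the claim applies. This proves the inclusion $\supset$.

Conversely, let $\gamma_0$ be a minimizer from $x$ with nullity at least $k$. The points $y_j=\gamma_0(1+1/j)$ lie in $G$ by Lemma 7. The paths $\gamma_{y_j}=\gamma_0(\cdot+1/j)$ converge to $\gamma_0$ pointwise, hence in $\mathcal P$ by Lemma 4. The claim gives $\lambda_k(y_j)\to-\infty$. ∎

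## 5. Binary collisions

**Proposition 10.** *The function $v$ is subanalytic in $\widehat\Omega$.*

*Proof.* Let $x_0\in\widehat\Omega\cap\Delta_{12}$. Use the coordinates $q=x_1-x_2$ and $y$, the orthogonal projection of $x$ on $\Delta_{12}$. Choose closed balls $B\subset\operatorname{int}B'$ about $x_0$ such that $B'$ meets no other $\Delta_{ij}$. With $m=m_1+m_2$, the potential and Newton's equations take the form
$$U=\frac{m_1m_2}{|q|}+V,\qquad\ddot q=-\frac{mq}{|q|^3}+P,\qquad\ddot y=F,$$
where $V,P,F$ are analytic functions of $(q,y)$ near $B'$.

*Step 1: a velocity bound.* By Lemma 4, the minimizers starting in $B$ are bounded in $H^1(1,2)$. So they stay in $B'$ for a uniform time, during which $\ddot y$ is bounded. Combining this with the $L^2$ bound on $\dot y$, we find $b$ such that $\|\dot y(1)\|\le b$ for all minimizers starting in $B\cap\Omega$.

*Step 2: regularization.* We use the classical Sperling–Burdet variables (see [Bur]):
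$$\rho=|q|,\quad p=\rho\dot q,\quad\sigma=q\cdot\dot q,\quad z=\dot y,\quad e=\tfrac12|\dot q|^2-\frac m\rho,\quad\ell=|\dot q|^2q-\sigma\dot q-\frac{mq}\rho.$$
Let $dt=\rho\,ds$ and write $'=d/ds$. Direct differentiation gives
$$\begin{aligned}
q'&=p,& p'&=2eq-\ell+\rho^2P,\\
\rho'&=\sigma,&\sigma'&=m+\rho\,(2e+q\cdot P),\\
y'&=\rho z,& z'&=\rho F,\\
e'&=p\cdot P,&\ell'&=2(p\cdot P)q-(q\cdot P)p-(q\cdot p)P.
\end{aligned}\tag{11}$$
Regard (11) as an analytic system in the independent variables $Z=(q,y,\rho,p,\sigma,z,e,\ell)$.

Let $Y$ be the definable set of those $Z$ that come from states $(x,\dot x)$ of energy $h$ with $x\in B\cap\Omega$ and $\|\dot y\|\le b$. The energy relation
$$\frac{m_1m_2}m\,e+\tfrac12\|z\|^2-V=h$$
bounds $e$ on $Y$. It therefore bounds $\rho|\dot q|^2=2e\rho+2m$, and hence $p$, $\sigma$ and $\ell$. So $\overline Y$ is compact.

Choose $s_0>0$ such that all solutions of (11) starting in $\overline Y$ exist on $[0,s_0]$ with $(q,y)\in\operatorname{int}B'$. The flow is analytic near $[0,s_0]\times\overline Y$.

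*Step 3: minimizers leave the collision uniformly.* A minimizer starting in $B\cap\Omega$ has initial datum in $Y$ and has no collision. It reaches $s=s_0$ at a finite time, since $\rho$ is bounded until then. We claim that $\rho(s_0)\ge\delta$ for some $\delta>0$ independent of the minimizer.

Otherwise, take minimizers $\gamma_j$ with $\rho_j(s_0)\to0$. Along a subsequence they converge to a minimizer $\gamma$, and their initial data converge in $\overline Y$. The limiting solution of (11) has $\rho\ge0$. It has $\rho\not\equiv0$, because $\rho''=m$ wherever $\rho=0$. So
$$t_j=1+\int_0^{s_0}\rho_j\,ds\longrightarrow t_*>1.$$
Then $\gamma(t_*)=\lim\gamma_j(t_j)\in\Delta$, contradicting Marchal's theorem.

*Step 4: a definable formula.* Let $Y_\delta$ be the set of $Z\in Y$ whose solution has $\rho>0$ on $[0,s_0]$ and $\rho(s_0)\ge\delta$. This set is definable.

For $Z\in Y_\delta$, the Newtonian solution with datum $Z$ agrees with the solution of (11), by uniqueness. It continues up to $s_0$, since $|q|=\rho$ stays bounded away from zero. Its endpoint $x_+(Z)$ lies in the compact set $B'\cap\{|q|\ge\delta\}\subset\Omega$, on which $v$ is definable by Lemma 6. Its action $\mathcal L_h$ is
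$$\alpha(Z)=2\int_0^{s_0}\big(m_1m_2+\rho\,(V+h)\big)\,ds,$$
which is analytic near $\overline Y$.

By Lemma 4 and Step 3, for $x\in B\cap\Omega$,
$$v(x)=\min\{\alpha(Z)+v(x_+(Z)):Z\in Y_\delta\text{ has position }x\}.$$
So $v$ is definable on $B\cap\Omega$. By continuity it is definable on $B$. ∎

**Proof of Theorem 1(ii) and (iii).** Lemmas 6, 7 and 9 give local first-order definitions of $\Sigma$, $\mathrm{Cut}$ and $\Gamma_k$ in terms of $v$ and $\Omega$. By Proposition 10, these sets are subanalytic in $\widehat\Omega$. The rest of (ii) is Lemma 7. For (iii), cover $\mathcal K$ by finitely many balls on which the sets are definable, and use (9) and Proposition 8. ∎

## 6. Topology, lower bound and sharpness

The next lemma is an analogue of the cone theorems of [MV3, YZ].

**Lemma 11.** *There is $\epsilon>0$ such that $B(r(T),\epsilon T^{2/3})\subset G$ for all large $T$.*

*Proof.* By (3), we may decrease $\epsilon_0$ and increase $T_0$ so that
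$$r(t)+z\in\Omega,\qquad\nabla^2U(r(t)+z)\ge-\kappa t^{-2}\qquad(t\ge T_0,\ \|z\|\le\epsilon_0t^{2/3}).\tag{12}$$
Let $x=r(T)+z$ with $\|z\|<\epsilon T^{2/3}$, where $\epsilon\le\epsilon_0$ and $T\ge T_0$. The constants below do not depend on $\epsilon$, $T$ or $z$.

Given $\gamma\in\mathcal P$ starting at $x$, let $r+w$ be the path that rests at $x$ during $[1,T]$ and then follows $\gamma$. By Lemma 3, minimizing $J(\gamma)$ is equivalent to minimizing
$$J^T(w)=\int_T^\infty\Big(\tfrac12\|\dot w\|^2+R(t,w)\Big)dt\qquad\text{subject to }w(T)=z.$$
Let $w$ be a minimizer, and put $D=\|\dot w\|_{L^2(T,\infty)}$ and $\zeta=\|z\|/\sqrt T$. Compare $w$ with the constant function $z$. By (1), (2) and (4),
$$\tfrac12D^2-\tfrac\kappa2(\zeta+2D)^2-C\le J^T(w)\le C(\zeta^2+1).$$
Since $4\kappa<1$, this gives $D\le C(\zeta+1)$. Then (1) yields
$$\|w(t)\|\le C(\epsilon+T^{-1/6})\,t^{2/3}\qquad(t\ge T).$$

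For small $\epsilon$ and large $T$, all minimizers therefore lie in the convex set where $w(T)=z$ and $\|w(t)\|\le\epsilon_0t^{2/3}$ for $t\ge T$. By (12) and Hardy's inequality, the second variation on this set is at least $(1-4\kappa)\int\|\dot u\|^2$. So the minimizer is unique and has nullity zero. ∎

**Proof of Theorem 1(iv).** By Lemmas 6 and 7, the forward orbits of the analytic vector field $-\nabla v$ on $G$ are the minimizers, and they stay in $G$.

Let $\mathcal K\subset G$ be compact. By Lemma 4 and (1), $\|\gamma_x(T)-r(T)\|\le C\sqrt T$ for $x\in\mathcal K$. So for large $T$, the flow for time $T-1$ sends $\mathcal K$ into the ball of Lemma 11. Multiply the field by a smooth function with compact support in $G$ that equals $1$ on these orbit segments. The resulting flow gives a diffeomorphism of $G$ sending $\mathcal K$ into an open ball contained in $G$.

Thus every compact subset of $G$ lies in an open subset diffeomorphic to $\mathbb R^n$. By the Brown–Stallings theorem [Mi], a manifold with this property is diffeomorphic to $\mathbb R^n$.

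Now let $x_0\in\Delta_{ij}$ and $B=B(x_0,\varrho)$. Write points of $X$ as $y+q$, with $y\in\Delta_{ij}$ and $q\in\Delta_{ij}^\perp\cong\mathbb R^d$. For fixed $y$ and $s>0$, the sphere $\{y+q:\|q\|=s\}$ is not null-homotopic in $X\setminus\Delta_{ij}$. So it is not contained in the contractible set $G$, and it meets $\mathrm{Cut}\cup\Delta$.

Hence the image of $(\mathrm{Cut}\cup\Delta)\cap B$ under the $1$-Lipschitz map $y+q\mapsto(y,\|q\|)$ contains an $n'$-dimensional half-ball of radius $\varrho$. Since $\mathcal H^{n'}(\Delta)=0$,
$$\mathcal H^{n'}(\mathrm{Cut}\cap B)\ge\tfrac12\omega_{n'}\varrho^{n'}.$$

If $\mathcal H^{n'}(\Sigma\cap B)=\infty$, we are done. Otherwise $\dim(\Sigma\cap B)\le n'$. The frontier inequality, applied locally in $\Omega$, then shows that $(\mathrm{Cut}\setminus\Sigma)\cap B$ has dimension less than $n'$. So the same bound holds for $\Sigma$. ∎

**Proof of Theorem 1(v).** For $N=2$, identify $X$ with $\mathbb R^d$ by $q=x_1-x_2$, so that $\ddot q=-mq/|q|^3$. Then $r(t)$ is a positive multiple of a fixed unit vector $e$. Let $S^-=\{-se:s>0\}$.

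A minimizer from a point of $S^-$ cannot stay on the line $\mathbb Re$, since it would collide. So its initial velocity is not parallel to $e$. The group $O(d-1)$ fixing $e$ preserves $J$, and hence $S^-\subset\Sigma$. For $d\ge3$, infinitesimal rotations give $d-2$ independent Jacobi fields in $\mathcal D$. Thus $S^-\subset\Gamma_{d-2}$, and with (iii) we get $\dim\Gamma_{d-2}=1=n-1-(d-2)$.

By Lemma 7, no minimizer meets $S^-$ at a time $t>1$. A minimizer with angular momentum of size $\ell>0$ lies in a plane containing $e$. Its polar angle $\theta$, measured from $e$, therefore lies in $(0,\pi]$ and decreases to $0$. Binet's equation gives
$$\frac1{|q|}=\frac m{\ell^2}(1-\cos\theta)+\frac{|a_1-a_2|}{\ell}\sin\theta.$$
The right side is strictly decreasing in $\ell$. Minimizers with $\ell=0$ move outward along the positive axis. So the minimizer is unique off $S^-$. Thus $\Sigma=S^-$, and equality holds in (iv). ∎

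**Remark.** For a minimal profile, $\Sigma$ is exactly the set of $x\in\Omega$ from which more than one geodesic ray $\gamma=r+o(t^{2/3})$ starts. Indeed, [Wu, Theorem 1] gives $w=\gamma-r=O(t^{1/3})$ for every such solution. Then $\ddot w=O(t^{-5/3})$, so $\dot w=O(t^{-2/3})$ and $\gamma\in\mathcal P$. A geodesic ray minimizes $J$ under compactly supported perturbations, so it is a minimizer by density and Lemma 5. Theorem 1 therefore also sharpens the almost-everywhere uniqueness theorems of [MV3, YZ].

## 7. Proof of Theorem 2

**(a)** This is the estimate underlying coercivity in [PT]; see also [Wu]. The case $c=0$ is trivial. Otherwise let $\Phi=U_a+\frac19\|\cdot\|^2$. Minimality gives $\Phi(x)\ge\Phi(\lambda c)$ with $\lambda=\|x\|/\|c\|$. The convex function $\lambda\mapsto\Phi(\lambda c)$ has a critical point at $\lambda=1$. So $\Phi(c+z)\ge\Phi(c)$ for all $z$, which is $(*)$ with $\kappa_0=\frac29$.

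**(b)** Condition $(*)$ always implies $\mu>-\frac14$. Conversely, convexity of $s\mapsto s^{-1/2}$ gives, for $p,u\in\mathbb R^d$ with $p\neq0$,
$$\frac1{|p+u|}\ge\frac1{|p|}-\frac{p\cdot u}{|p|^3}-\frac{|u|^2}{2|p|^3}.$$
Summing over pairs, the inequality in $(*)$ holds with $\kappa_0=\max_{\|z\|=1}\beta(z)$, where
$$\beta(z)=\sum_{i<j,\ a_i=a_j}m_im_j\frac{|z_i-z_j|^2}{|c_i-c_j|^3}.$$
Both $\beta$ and $\|\cdot\|^2$ split over clusters and over Cartesian coordinates. So the maximum is attained at a vector supported on one cluster, of the form $z_i=\zeta_ie$ with $\sum m_i\zeta_i=0$. The unit vector $e$ can be chosen freely.

Take $e$ normal to the hyperplane containing that cluster. Then $\langle Az,z\rangle=-\beta(z)$. Since $\langle Az,z\rangle\ge-\beta(z)$ for every $z$, we get $\kappa_0=-\mu$. This proves (b).

**(c)** Fix $\Lambda>0$. Since Hardy's constant is sharp and $\mu<-\frac14$, there is $u\in C_c^\infty((1,\infty),X)$ with
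$$\tfrac12\int\big(\|\dot u\|^2+t^{-2}\langle Au,u\rangle\big)dt=-\Lambda.$$
The functions $u_\lambda(t)=\sqrt\lambda\,u(t/\lambda)$ give the same value, and $\|u_\lambda(t)\|\le C\sqrt t$.

Fix a path $r+w$ from $x$ with $J(r+w)<\infty$ and $w=0$ for large $t$. By (2),
$$J(r+w+u_\lambda)=J(r+w)-\Lambda+O(\lambda^{-1/6})\qquad(\lambda\to\infty).$$
Since $\Lambda$ is arbitrary, $v(x)=-\infty$.

**(d)** For $N=3$, either all clusters are collinear, so that (b) applies, or $c$ is Lagrange's equilateral configuration, which is minimal. This proves the first claim.

For masses $(1,M,1)$ we have $c=(-\ell e,0,\ell e)$ with $\ell^3=\frac92(M+\frac14)$. In one Cartesian coordinate, $\beta$ has the eigenvectors $(-1,0,1)$ and $(1,-2/M,1)$. Their eigenvalues are $\frac29$ and $(M+2)/\ell^3$. By the proof of (b),
$$\mu=-\frac29\cdot\frac{M+2}{M+1/4}.$$
This is less than $-\frac29$, so $c$ is not minimal, by the proof of (a). It exceeds $-\frac14$ exactly when $M>55/4$, the classical non-spiralling threshold of the isosceles problem. ∎
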